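\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fil}{Fil}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ev}{\textstyle\bigwedge^{\mathrm{ev}}}
\newcommand{\oT}{\overline{T}}
\newcommand{\oR}{\overline{R}}

\begin{document}
\title[An embedding theorem for soluble pro-$p$ groups]{Exterior algebras and an embedding theorem for soluble pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
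Remeslennikov proved that every finitely generated metabelian pro-$p$ group embeds in a finitely presented metabelian pro-$p$ group. We remove the restriction on the derived length: for every prime $p$, the closed subgroups of finitely presented soluble pro-$p$ groups are exactly the countably based soluble pro-$p$ groups. For odd $p$, every finitely generated soluble pro-$p$ group embeds in a finitely presented one of the same derived length.

The proof rests on one metabelian group $\Sigma$ acting on a completed exterior algebra. We show that any countably based module over a finitely generated pro-$p$ group $Q$ embeds in a finitely presented $(Q\times\Sigma)$-module whose second and third tensor powers are controlled by $\Sigma$ alone.
\end{abstract}
\maketitle

\section{Introduction}
Let $p$ be a prime. A pro-$p$ group is finitely presented if it is the quotient of a free pro-$p$ group of finite rank by the closed normal subgroup generated by finitely many elements. All closed subgroups of such a group are countably based.

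Higman \cite{Higman} determined the finitely generated subgroups of finitely presented abstract groups. The search for a counterpart among soluble groups began with Baumslag \cite{Baumslag} and Remeslennikov \cite{Rem73}, who embedded every finitely generated metabelian group in a finitely presented metabelian group. Thomson \cite{Thomson} did the same for triangular matrix groups; see \cite{Strebel} for a survey.

For pro-$p$ groups, the metabelian embedding theorem is due to Remeslennikov \cite{Rem80}. King \cite{King} also proved pro-$p$ analogues of the abstract theorems, and Kochloukova--Pinto \cite{KP} obtained metabelian overgroups of type $\mathrm{FP}_m$. Metabelian and triangular groups are nilpotent-by-abelian, which leaves the question whether an \emph{arbitrary} finitely generated soluble pro-$p$ group embeds in a finitely presented soluble one. Finite presentability is a strong condition here. For example, Wilson \cite{Wilson} showed that any homomorphism from a finitely presented soluble pro-$p$ group onto $\Zp$ has finitely generated kernel.

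We answer the question affirmatively for every prime, and show that finite generation is not needed. Set $c=1$ if $p$ is odd and $c=2$ if $p=2$.

\begin{theorem}
\label{main}
A pro-$p$ group embeds in a finitely presented soluble pro-$p$ group if and only if it is soluble and countably based. More precisely:
\begin{enumerate}[(i)]
\item For each $\ell\geq 1$, there is a finitely presented pro-$p$ group of derived length at most $c\ell+2$ containing all countably based pro-$p$ groups of derived length at most $\ell$.
\item A finitely generated pro-$p$ group of derived length $\ell\geq 2$ embeds in a finitely presented pro-$p$ group of derived length at most $c(\ell-2)+2$.
\end{enumerate}
\end{theorem}

For odd $p$, part (ii) preserves the derived length, and the bound $\ell+2$ in part (i) is optimal (Proposition \ref{sharp}). We do not know the optimal bounds for $p=2$.

Both parts follow from a relative statement, in which the group $Q$ need not be soluble.

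\begin{theorem}
\label{relative}
Let $H$ be a countably based pro-$p$ group and $A$ a closed normal subgroup of derived length at most $\ell$. Suppose that $H/A$ embeds in a finitely presented pro-$p$ group $Q$. Then $H$ embeds in a finitely presented pro-$p$ group $G$ with the following properties:
\begin{enumerate}[(i)]
\item $G$ maps onto $Q$ with soluble kernel.
\item If $Q$ has derived length at most $\ell_0$, where $\ell_0\geq 2$, then $G$ has derived length at most $\ell_0+c\ell$.
\end{enumerate}
\end{theorem}

Most of the work goes into an embedding theorem for modules.

\begin{proposition}
\label{intromodule}
There is a finitely presented metabelian pro-$p$ group $\Sigma$ with the following property. If $Q$ is a finitely generated pro-$p$ group, then every countably based $Q$-module embeds in a finitely presented $(Q\times\Sigma)$-module $M$ which is cyclic over $\Sigma$. For odd $p$, we can arrange that $M\hot M$ is finitely generated over $\Sigma$.
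\end{proposition}

For odd $p$ and finitely presented $Q$, this makes $M\rtimes(Q\times\Sigma)$ finitely presented, and Theorem \ref{relative} follows by induction along the derived series of $A$. For $p=2$ our argument for the tensor square fails. We then use a third tensor power and replace $M$ by a nilpotent group of class two.

The module $M$ is a module over the even part $S$ of a completed exterior algebra, on which an abelian group $\Gamma\leq\Sigma$ acts. In low degrees, $S$ is finitely generated over $\Gamma$, and this gives the finiteness statements. In high degrees, $S$ is large enough to supply the entries of matrices which commute with $\Sigma$ and satisfy no unwanted relations. The generators of $Q$ act through such matrices.

Several classical ideas enter. Adjoining commuting multipliers to make a tensor power finitely generated is the device of Baumslag and Remeslennikov. For the link between tensor powers and finiteness conditions, see \cite{BG} and \cite{King2}. The use of unitriangular matrices for $p=2$ is in the spirit of Abels \cite{Abels}. Lemma \ref{count} is a count of Golod--Shafarevich type. In Proposition \ref{finite} we encode words by commuting variables which record a letter and its place, as in \cite{LL}, and we cut a diagonal out of a convolution by means of an average-free set, as in \cite{CW}.

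The paper is organized as follows. Section 2 constructs $S$ and $\Sigma$ and computes the coinvariants we need. Section 3 passes from modules to finitely presented groups. Section 4 contains the embedding theorem for modules and the proofs of the results above.

\subsection*{Notation}
Groups and modules are pro-$p$, homomorphisms are continuous, subgroups and submodules are closed, and generation is meant topologically. We write $\Lambda(G)=\Zp[[G]]$, and $\hot$ for the completed tensor product over $\Zp$. For a group $N$ with lower central series $\gamma_iN$, we set $\gr_iN=\gamma_iN/\gamma_{i+1}N$.

We use the following standard facts freely (see \cite[Chapter 5]{RZ} for background). If $N$ is normal in $G$, then by Nakayama's lemma a $G$-module $M$ is finitely generated as soon as $M_N/pM_N$ is, where $M_N$ denotes the coinvariants. Finite presentability of modules is preserved by induction, by external tensor products, and by quotients by finitely generated submodules. The ring $\Lambda(G)$ is Noetherian if $G$ is finitely generated abelian.

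\section{Exterior algebras and completed tensor products}
Everything in this section depends only on $p$.

\subsection{The group $\Gamma$ and small modules}
Let $T=\Zp[[t]]$ and $K=2^{12}$. Let $\Gamma_0\cong\Zp^K$ be the free abelian pro-$p$ group on $g_1,\dots,g_K$, written multiplicatively. We let $g_n$ act on $T$ as multiplication by $1-t^n$.

\begin{lemma}
\label{baumslag}
For $j\leq 12$, the module $T^{\hot j}$ is finitely generated under the diagonal action of $\Gamma_0$.
\end{lemma}
\begin{proof}
The coinvariants modulo $p$ form the quotient of $\mathbb{F}_p[[t_1,\dots,t_j]]$ by the elements $\prod_i(1-t_i^n)-1$, $1\leq n\leq K$. If this ring is infinite, it has a quotient which is a domain but not a field. Let $a_1,\dots,a_h$, with $h\geq1$, be those images of the $t_i$ in this domain which are non-zero, and write $a_I=\prod_{i\in I}a_i$. Then
\begin{equation*}
\sum_{\emptyset\neq I\subseteq\{1,\dots,h\}}(-1)^{|I|}a_I^n=0\qquad(1\leq n\leq K).
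\end{equation*}
The $a_I$ are non-zero and take fewer than $K$ values. By Vandermonde's determinant, the signs belonging to any one value add up to zero in $\mathbb{F}_p$. But the value $a_1\cdots a_h$ occurs only once, since no $a_i$ is a unit. This is a contradiction.
\end{proof}

Fix an even integer $r>K$, and put $D=14$. The group $\Gamma_1=\Gamma_0^{r+3}$ acts factor by factor on $R=T^{\hot(r+3)}$. Define $\chi:\Gamma_0\to\Gamma_1$ by
\begin{equation*}
\chi(g)=(\underbrace{g^{-1},\dots,g^{-1}}_{r+1},\,g,\,1),
\end{equation*}
and let
\begin{equation*}
\Gamma=\{(g,h_1,\dots,h_D)\in\Gamma_0\times\Gamma_1^D:\ h_1\cdots h_D=\chi(g)\}.
\end{equation*}
This is a free abelian pro-$p$ group of finite rank. It acts on $T$ through $g$. For $1\leq a\leq D$, let $R_a$ be a copy of $R$ on which $\Gamma$ acts through $h_a$.

\begin{definition}
A $\Gamma$-module is \textbf{small} if it has a finite filtration whose factors are subquotients of completed tensor products of at most $12$ modules taken from $T,R_1,\dots,R_D$, repetitions being allowed.
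\end{definition}

\begin{lemma}
\label{small}
Small modules are finitely presented.
\end{lemma}
\begin{proof}
As $\Lambda(\Gamma)$ is Noetherian, it suffices to show that a tensor product of at most $12$ such modules is finitely generated. Since $D>12$, some $R_a$ does not occur in it. Forgetting $h_a$ identifies $\Gamma$ with $\Gamma_0\times\Gamma_1^{D-1}$, a direct power of $\Gamma_0$. Our module then becomes an external tensor product of modules covered by Lemma \ref{baumslag}.
\end{proof}

\subsection{The algebra $S$ and the group $\Sigma$}
Let $V=\prod_i\Zp v_i$ be a module with a topological basis. Write $S(V)$ for the inverse limit of the even exterior algebras $\ev(V/V')$, where $V'$ runs over the open subgroups of $V$. This is a commutative ring. It has a topological basis of \textbf{monomials}, the products of an even number of distinct $v_i$ in a fixed order. That number is the \textbf{length} of the monomial, and half of it is the \textbf{degree}.

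We apply this to
\begin{equation*}
V_1=T,\qquad V_2=R_1\oplus\dots\oplus R_D,\qquad V_3=T,
\end{equation*}
with the bases formed by the powers of $t$ and their tensor products. Set
\begin{equation*}
S=S(V_1)\hot S(V_2)\hot S(V_3)=\prod_{j\geq0}S_j,
\end{equation*}
where $S_j$ is the part of degree $j$. Every monomial of $S$ is, up to sign, a product of monomials of degree one, and monomials of positive degree have square zero. The group $\Gamma$ acts on $S$ by graded automorphisms, and $S_j$ is a quotient of $(V_1\oplus V_2\oplus V_3)^{\hot 2j}$.

Let $U=S_1\oplus S_2\oplus S_3$. Writing $u\in U$ in terms of monomials as $\sum_fa_ff$, we obtain a homomorphism
\begin{equation*}
\exp:U\to S^\times,\qquad\exp(u)=\prod_f(1+a_ff).
\end{equation*}
In $\prod_jS_j[1/p]$ we have $\exp(u)=\sum_nu^n/n!$, so $\exp$ is $\Gamma$-equivariant. The induced ring homomorphism $\Lambda(U)\to S$ is surjective, since its image is closed and contains the monomials of degree one.

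We now define the metabelian group
\begin{equation*}
\Sigma=(U\times U)\rtimes\Gamma.
\end{equation*}
An \textbf{equivariant $S$-module} is an $S$-module with a semilinear action of $\Gamma$. We regard it as a $\Sigma$-module by letting $(u,u')\in U\times U$ act as $\exp(u)$. Its $\Sigma$-submodules are then its $\Gamma$-stable $S$-submodules. The second copy of $U$ will only be used when $p=2$.

\begin{proposition}
\label{Sfp}
If $W=\Zp$ or $W=T$, then $S\hot W$ is a cyclic, finitely presented $\Sigma$-module.
\end{proposition}
\begin{proof}
The element $1\otimes1$ is a generator, because $W$ is generated by $1$ over $\Gamma$.

Write $\Lambda=\Lambda(U\times U)$. This is the ring of formal power series in the variables $y_f=[(f,0)]-1$ and $y'_f=[(0,f)]-1$, where $f$ runs over the monomials of degree $1$, $2$ and $3$. Give $y_f$ and $y'_f$ the degree of $f$. Our surjection $\Lambda\to S$ sends $y_f$ to $f$ and $y'_f$ to $0$. We claim that its kernel $I$ is generated by the $y'_f$ together with the elements
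\begin{equation*}
y_fy_{f'}\quad(ff'=0),\qquad y_fy_{f'}\mp y_{f''}\quad(ff'=\pm f''),
\end{equation*}
where $\deg f+\deg f'\leq3$.

Let $I_0\subseteq I$ be the ideal these elements generate. Modulo $I_0$, each product of variables is zero or of the form $\pm y_{f_1}\cdots y_{f_n}$ with all $f_i$ of degree one. The latter vanishes if two of the $f_i$ share a basis vector. Otherwise it depends, up to sign, only on the monomial $\pm f_1\cdots f_n$, because any two factorizations of that monomial are connected by changing two factors at a time. Choosing a factorization of every monomial therefore gives a continuous linear surjection $S\to\Lambda/I_0$ which is a section of $\Lambda/I_0\to S$. Hence $I=I_0$.

Let $\Fil^w\subseteq\Lambda$ consist of the series without terms of degree less than $w$. It is the ideal generated by the products $\prod_i([u_i]-1)$, where the $u_i\in U\times U$ are homogeneous and their degrees add up to at least $w$. Thus $\Fil^w$ is $\Gamma$-stable, and $\Fil^w/\Fil^{w+1}$ is a quotient of a finite sum of modules $S_{j_1}\hot\cdots\hot S_{j_n}$ with $\sum j_i=w$. In particular, $(\Lambda/\Fil^4)\hot W$ is small.

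Since $I$ is generated by homogeneous elements of degree at most $3$, the subspace $I\cap\Fil^4$ maps to zero in $I_{U\times U}$. So $I_{U\times U}$ is a subquotient of $\Lambda/\Fil^4$. As $-\hot W$ is exact, $(I\hot W)_{U\times U}$ is small, and $I\hot W$ is finitely generated over $\Sigma$. Finally, $\Lambda\hot W$ is induced from the finitely presented $\Gamma$-module $W$, and its quotient by $I\hot W$ is $S\hot W$.
\end{proof}

\subsection{Coinvariants of tensor powers}
For $f\in S$, write $f_i\in S^{\hot n}$ for the element with $f$ in the $i$th factor and $1$ elsewhere. The coinvariants $(S^{\hot n})_U$ for the diagonal action of $\exp(U)$ form a quotient ring of $S^{\hot n}$. In it,
\begin{equation}
\label{rel}
(1+f_1)\cdots(1+f_n)=1
\end{equation}
whenever $f$ is a product of one, two or three monomials of degree one. In this subsection, $x,y,z$ denote arbitrary monomials of degree one.

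\begin{lemma}
\label{square}
If $p$ is odd, then $(S\hot S)_U$ is a quotient of the $\Gamma$-module $S_0\oplus S_1$.
\end{lemma}
\begin{proof}
Since $f^2=0$, relation \eqref{rel} says that $f_2=-f_1$. So the first copy of $S$ maps onto $(S\hot S)_U$. Moreover $-x_1y_1=(xy)_2=x_2y_2=x_1y_1$, and hence $x_1y_1=0$.
\end{proof}

For $p=2$ this calculation gives nothing, and we use the following substitute.

\begin{lemma}
\label{cube}
Let $p=2$, and let $L$ be a module killed by $2$. Suppose given, for each two-element subset $\{i,j\}\subset\{1,2,3\}$, a $U$-invariant homomorphism $\beta_{ij}:S^{\hot3}\to L$, such that:
\begin{enumerate}[(i)]
\item $\beta_{12}+\beta_{23}+\beta_{13}=0$.
\item $\beta_{ij}$ kills all monomials whose $i$th and $j$th factors both have degree at most one.
\end{enumerate}
Then each $\beta_{ij}$ kills all monomials of total degree at least two.
\end{lemma}
\begin{proof}
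We work in the ring $(S^{\hot3})_U/2$, through which the $\beta_{ij}$ factor. Let $\{i,j,k\}=\{1,2,3\}$. As $(1+f_k)^2=1$, relation \eqref{rel} becomes
\begin{equation}
\label{rel2}
f_k=f_i+f_j+f_if_j.
\end{equation}
Comparing \eqref{rel2} for $f=xy$ with the product of the equations for $x$ and $y$ gives
\begin{equation*}
x_iy_j+x_jy_i+(x_i+x_j)y_iy_j+x_ix_j(y_i+y_j)=0.
\end{equation*}
Multiplying by $x_i$ gives $x_ix_jy_i(1+y_j)=0$, so $x_ix_jy_i=0$. By symmetry all four cubic terms vanish, and we obtain
\begin{equation*}
x_iy_j=x_jy_i,\qquad x_ky_k=x_iy_i+x_jy_j.
\end{equation*}
Multiply the second equation by $z_k=z_i+z_j+z_iz_j$ and compare with \eqref{rel2} for $f=xyz$. This yields $x_iy_iz_j=x_jy_jz_i$, that is,
\begin{equation}
\label{move}
x_iy_iz_j=x_iy_jz_j.
\end{equation}
It follows that $x_iy_jz_k=x_iy_j(z_i+z_j)=0$, and then that $x_ky_k=(x_i+x_j)y_k$.

Consequently, every monomial of total degree at least two is a sum of monomials having positive degree in exactly two factors. Consider one of these, with positive degree in the factors $i$ and $j$. By \eqref{move}, it equals a product which has degree one in the factor $i$ and degree zero in the factor $k$. So it is killed by $\beta_{ik}$. In the same way it is killed by $\beta_{jk}$, and then by $\beta_{ij}$ because of (i).
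\end{proof}

\section{Good modules and finitely presented groups}
We now isolate the modules which give rise to finitely presented groups. For a group $Q$, a \textbf{$(Q,S)$-module} is an equivariant $S$-module with an action of $Q$ that commutes with both $S$ and $\Gamma$. It is in particular a $(Q\times\Sigma)$-module.

\begin{definition}
A $(Q,S)$-module $M$ is \textbf{good} if it satisfies the following conditions:
\begin{enumerate}[(i)]
\item $M$ is finitely presented over $Q\times\Sigma$.
\item As an equivariant $S$-module, $M$ is a quotient of $S\hot T$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{groups}
Let $Q$ be finitely presented and let $M$ be a good $(Q,S)$-module. Then $M\rtimes Q$ embeds in a finitely presented group $\widetilde N\rtimes(Q\times\Sigma)$, where $\widetilde N$ is nilpotent of class at most $c$.
\end{theorem}

The proof requires some control over approximate presentations. Let a group $G$ act on a group $N$. A \textbf{cover} of $N$ is a $G$-equivariant surjection $\widetilde N\to N$ which induces an isomorphism $\widetilde N^{\ab}\cong N^{\ab}$ and for which $\widetilde N\rtimes G$ is finitely presented.

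\begin{lemma}
\label{cover}
Suppose that the group $G$ and the $G$-module $N^{\ab}$ are finitely presented.
\begin{enumerate}[(i)]
\item $N$ has a cover.
\item Let $\widetilde N$ be a cover, let $i\geq2$, and let $J$ be a finitely generated submodule of $\ker(\gr_i\widetilde N\to\gr_iN)$. Then some quotient $\widetilde N'$ of $\widetilde N$ is a cover of $N$ such that $J$ maps to zero in $\gr_i\widetilde N'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose finitely many elements of $N$ generating the module $N^{\ab}$, and let $\Phi$ be the free pro-$p$ group on them. The free pro-$p$ product $\Phi\amalg G$ is finitely presented. It has the form $N_0\rtimes G$, where $N_0$ is the normal closure of $\Phi$, so $N_0^{\ab}$ is a finitely generated module. The natural map $N_0\to N$ is surjective on abelianizations, hence surjective. The kernel of $N_0^{\ab}\to N^{\ab}$ is finitely generated, and it is the image of $\ker(N_0\to N)$. Lift a finite generating set to $\ker(N_0\to N)$ and factor out its normal closure in $N_0\rtimes G$.

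(ii) Lift generators of $J$ to $\gamma_i\widetilde N$. Since $\gamma_{i+1}\widetilde N\to\gamma_{i+1}N$ is surjective, we can choose the lifts in $\ker(\widetilde N\to N)$. Their normal closure in $\widetilde N\rtimes G$ lies in this kernel and in $\gamma_2\widetilde N$, and we factor it out.
\end{proof}

\begin{corollary}
\label{abelian}
Let $G$ be finitely presented, and let $M$ be a finitely presented $G$-module such that $M\hot M$ is finitely generated. Then $M\rtimes G$ is finitely presented. In particular, $\Sigma$ is finitely presented.
\end{corollary}
\begin{proof}
For any cover $\widetilde N$ of $M$, the module $\gr_2\widetilde N$ is a quotient of $M\hot M$. By Lemma \ref{cover} there is therefore a cover with $\gr_2\widetilde N=0$. As $\widetilde N$ is pro-nilpotent, it is then abelian, so $\widetilde N=M$. For the last claim, note that $U\times U$ and its tensor square are small $\Gamma$-modules.
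\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
Let $G=Q\times\Sigma$, a finitely presented group.

Suppose that $p$ is odd. By Lemma \ref{square}, $(M\hot M)_U$ is a quotient of the small module $(S_0\oplus S_1)\hot T\hot T$. So $M\hot M$ is finitely generated over $\Sigma$, and Corollary \ref{abelian} allows us to take $\widetilde N=M$.

Now let $p=2$. Let $N=S\times M\times M$, with multiplication
\begin{equation*}
(a,b,e)(a',b',e')=(a+a',\,b+b',\,e+e'+ab').
\end{equation*}
We let $\Gamma$ act on all three coordinates and $Q$ on the last two. An element $(u,u')\in U\times U$ multiplies the coordinates by $\exp(u')$, $\exp(u)$ and $\exp(u+u')$ respectively. This defines an action of $G$ on $N$. We have $N^{\ab}=S\oplus M$, $\gamma_2N=M$ and $\gamma_3N=1$, and the commutator of $a\in S$ and $b\in M$ is $ab$. The $G$-module $N^{\ab}$ is finitely presented. For the summand $S$, this follows from Proposition \ref{Sfp} by interchanging the two copies of $U$, as the trivial $Q$-module $\Zp$ is finitely presented.

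Put $P=S_0\oplus S_1$, and let $P'\subseteq M$ be the image of $P\hot T$. We identify elements of $T$ with their images in $M$. Consider the relations
\begin{equation}
\label{brackets}
[P,P]=0,\qquad[P',P']=0,\qquad[x,w]=[1,xw]\quad(x\in S_1,\ w\in T).
\end{equation}
They hold in $\gr_2N$, and they are parametrized equivariantly by small $\Gamma$-modules. By Lemma \ref{cover}, they hold in $\gr_2\widetilde N$ for some cover $\widetilde N$.

We claim that $\gr_3\widetilde N$ is finitely generated. It suffices to prove that
\begin{equation*}
L=(\gr_3\widetilde N)_{U\times U}/2
\end{equation*}
is small. By the Jacobi identity, $L$ is the sum of the closed spans of $[[S,M],S]$, $[[S,M],M]$, $[[M,M],M]$ and $[[S,S],S]$.

Applying $\Lambda(U\times U)$ to the last relation in \eqref{brackets} shows that $[ax,b]=[a,xb]$ for all $a\in S$, $x\in S_1$ and $b\in M$. Hence $[a,b]=[1,ab]$. The first two spans are thus quotients of $M\hot S$ and $M\hot M$, on which $(u,u')$ acts by
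\begin{equation*}
\exp(u+u')\otimes\exp(u')\qquad\text{and}\qquad\exp(u+u')\otimes\exp(u)
\end{equation*}
respectively. In both cases the two multipliers vary independently. The coinvariants are therefore $M_U\hot S_U$ and $M_U\hot M_U$. These are quotients of $T$ and $T\hot T$, so they are small.

For the third span, fix $w_1,w_2,w_3\in T$. Given $a_1\otimes a_2\otimes a_3\in S^{\hot3}$, write $b_i=a_iw_i$, and let $\beta_{12}$, $\beta_{23}$ and $\beta_{13}$ send this tensor to the classes in $L$ of
\begin{equation*}
[[b_1,b_2],b_3],\qquad[[b_2,b_3],b_1],\qquad[[b_3,b_1],b_2].
\end{equation*}
These maps satisfy the hypotheses of Lemma \ref{cube}, by the Jacobi identity and \eqref{brackets}. So the third span is a quotient of $(P\hot T)^{\hot3}$, which is small. The fourth span is treated in the same way, with $\Zp$ in place of $T$. This proves the claim.

As $\gr_3N=0$, Lemma \ref{cover} now gives a cover $\widetilde N$ with $\gr_3\widetilde N=0$, and hence $\gamma_3\widetilde N=1$. The commutator is then a bilinear map from $S\oplus M$ to $\gamma_2\widetilde N$. Since $Q$ fixes $1\in S$, the homomorphism
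\begin{equation*}
M\to\gamma_2\widetilde N,\qquad b\mapsto[1,b]
\end{equation*}
is $Q$-equivariant. It is injective, because its composite with $\gamma_2\widetilde N\to\gamma_2N=M$ is the identity. Thus $M\rtimes Q$ embeds in $\widetilde N\rtimes G$.
\end{proof}

\section{A construction of good modules and the embedding theorems}
Let $Q$ be a group with generators $x_1,\dots,x_d$. The first two subsections are devoted to the following result.

\begin{theorem}
\label{modules}
Every countably based $Q$-module embeds in a good $(Q,S)$-module.
\end{theorem}

\subsection{Finite quotients of $\Lambda(Q)$}
Write
\begin{equation*}
S'=S(V_1)\hot S(V_2),\qquad F=S'\hot T,
\end{equation*}
and abbreviate $1\otimes1\in F$ to $1$. Equivariant $S'$-modules and $(Q,S')$-modules are defined as for $S$.

The module $F$ has a topological basis of elements $f\otimes f'\otimes t^l$, where $f\in S(V_1)$ and $f'\in S(V_2)$ are monomials. For $m\geq0$ we define two subspaces:
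\begin{enumerate}[(i)]
\item $F_{<m}$ is spanned by the basis elements in which $f$ involves at least $r$ of the vectors $1,t,\dots,t^{m-1}$.
\item $F_{\geq m}$ is spanned by the basis elements in which $f'$ involves a vector $t^{l_1}\otimes\dots\otimes t^{l_{r+3}}$ with $l_{r+3}\geq m$.
\end{enumerate}
The $F_{<m}$ increase with $m$, while the $F_{\geq m}$ decrease and have intersection zero. They will keep the different stages of our construction apart.

Fix $\nu\geq1$ and $m'\geq0$, and put $\mathcal O=\mathbb Z/p^\nu$. For $m>m'$, let $\oT=T/(p^\nu,t^m)$. Let $B_1$ be the quotient of $\ev\oT$ by the ideal generated by the $\Gamma$-orbits of all monomials of length $r$ in $1,t,\dots,t^{m'-1}$.

\begin{lemma}
\label{count}
Let $s\geq1$. If $m$ is sufficiently large, there are monomials $\theta_0,\dots,\theta_s$ of length $r$ and an $\mathcal O$-linear map $\tau:B_1\to\mathcal O$ with $\tau(\theta_0\cdots\theta_s)=1$.
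\end{lemma}
\begin{proof}
Each $g_n-1$ raises the total $t$-degree on $\bigwedge^r\oT$, and that degree is less than $rm$. The span of the orbit of $\phi\in\bigwedge^r\oT$ is therefore generated by the $(rm)^K$ elements $\prod_n(g_n-1)^{k_n}\phi$ with $0\leq k_n<rm$. Hence the part of $B_1$ of length $r(s+1)$ is an $\mathcal O$-module with $\binom{m}{r(s+1)}$ monomial generators and at most
\begin{equation*}
\binom{m'}{r}(rm)^K\binom{m}{rs}
\end{equation*}
relations. Since $r>K$, there are fewer relations than generators when $m$ is large. The module then has a summand $\mathcal O$, so some monomial $\theta_0\cdots\theta_s$ has additive order $p^\nu$. The map $\tau$ exists because $\mathcal O$ is self-injective.
\end{proof}

\begin{proposition}
\label{finite}
Let $E$ be a finite quotient ring of $\Lambda(Q)$, and let $m'\geq0$. Then there exist an integer $m>m'$, a finite $(Q,S')$-module $M_E$, a morphism of equivariant $S'$-modules $\pi:F\to M_E$, and elements $\lambda_0,\dots,\lambda_d\in F$, such that:
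\begin{enumerate}[(i)]
\item $\Lambda(Q)$ acts on $M_E$ through $E$, and $\pi(\lambda_0)$ has zero annihilator in $E$.
\item $(x_i-1)\pi(1)=\pi(\lambda_i)$ for $1\leq i\leq d$.
\item Each $\lambda_i$ lies in $F_{<m}\cap F_{\geq m'}$.
\item $\pi$ vanishes on $F_{<m'}$ and on $F_{\geq m}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\xi_i\in E$ be the image of $x_i-1$. Choose $\nu,s\geq1$ such that $p^\nu E=0$ and every product of $s+1$ of the $\xi_i$ is zero. Let
\begin{equation*}
\mathcal J=\{(0,0)\}\cup\{(i,j):1\leq i\leq d,\ 1\leq j\leq s\},
\end{equation*}
and let $b_\kappa$, for $\kappa\in\mathcal J$, be distinct powers of $D+1$. Expansion in base $D+1$ shows that
\begin{equation}
\label{average}
b_{\kappa_1}+\dots+b_{\kappa_D}=Db_\kappa\quad\Longrightarrow\quad\kappa_1=\dots=\kappa_D=\kappa.
\end{equation}
Take $m$ large enough for Lemma \ref{count}, and larger than both $s+1$ and $m'+D\max b_\kappa$. Fix $\theta_0,\dots,\theta_s$ and $\tau$ as in that lemma. For the rest of the proof, tensor products and duals are taken over $\mathcal O$.

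Let $\oR=\oT^{\otimes(r+3)}$, let $\oR_a$ be the corresponding quotient of $R_a$, and set
\begin{equation*}
B_2=\ev(\oR_1\oplus\dots\oplus\oR_D),\qquad Y=B_2\otimes B_1\otimes\oT.
\end{equation*}
Then $Y$ is a finite equivariant quotient of $F$, in which $F_{<m'}$ and $F_{\geq m}$ map to zero.

\medskip
\emph{Step 1. Equivariant endomorphisms of $Y$.}
Let $\Gamma$ act by conjugation on $\mathcal H=\Hom_{\mathcal O}(\oT,\oT^{\otimes r}\otimes\oT)$. Using the product map $\oT^{\otimes r}\to B_1$, each $\psi\in\mathcal H$ determines a $B_1$-linear endomorphism $\widetilde\psi$ of $B_1\otimes\oT$. The assignment $\psi\mapsto\widetilde\psi$ is $\Gamma$-equivariant.

The dual $\oT^*$ is a free $\oT$-module of rank one, on which $g\in\Gamma_0$ acts as multiplication by $g^{-1}$. We can thus identify
\begin{equation*}
\mathcal H^*=(\oT^*)^{\otimes(r+1)}\otimes\oT=\oT^{\otimes(r+2)},\qquad\oR=\mathcal H^*\otimes\oT,
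\end{equation*}
in such a way that $\chi(g)(\alpha\otimes w)=g\alpha\otimes w$.

For $0\leq b<m$, write $e_b=t^{m-1-b}\in\oT$, and consider the map
\begin{equation*}
\oT\to\oT^{\otimes D},\qquad e_b\mapsto\sum_{n_1+\dots+n_D=b}e_{n_1}\otimes\dots\otimes e_{n_D}.
\end{equation*}
It turns multiplication by $t$ into multiplication by $t$ in any one of the $D$ factors. Its $(r+3)$rd tensor power is therefore a map $\Delta:\oR\to\oR^{\otimes D}$ satisfying
\begin{equation*}
(h_1\otimes\dots\otimes h_D)\Delta(v)=\Delta(h_1\cdots h_Dv)\qquad(h_a\in\Gamma_1).
\end{equation*}
We view $\oR^{\otimes D}$ as $\oR_1\wedge\dots\wedge\oR_D\subseteq B_2$. By the definition of $\Gamma$, the maps
\begin{equation*}
\delta_\kappa:\mathcal H^*\to B_2,\qquad\delta_\kappa(\alpha)=\Delta(\alpha\otimes e_{Db_\kappa})
\end{equation*}
are $\Gamma$-equivariant.

Let $\psi$ run over a basis of $\mathcal H$, with dual basis elements $\psi^*$, and define endomorphisms of $Y$ by
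\begin{equation*}
\Omega_\kappa=\sum_\psi\delta_\kappa(\psi^*)\otimes\widetilde\psi,\qquad X_0=\Omega_{(0,0)},\qquad X_i=\sum_{j=1}^s\Omega_{(i,j)}\quad(1\leq i\leq d).
\end{equation*}
They are $S'$-linear. They commute with $\Gamma$, because $\sum\psi^*\otimes\psi$ is invariant.

Each term of $X_i(1)$ contains a monomial of length $r$ in $1,\dots,t^{m-1}\in V_1$. It also contains basis vectors of $V_2$ with last factor $e_b$, where $b\leq D\max b_\kappa$, so that the last exponent is at least $m'$. We can therefore lift $X_i(1)$ to an element $\lambda_i\in F_{<m}\cap F_{\geq m'}$, for $0\leq i\leq d$.

\medskip
\emph{Step 2. A specialization.}
The maps in this step and the next are not required to respect $\Gamma$. Lift each $\theta_j$ to $\oT^{\otimes r}$. For $0\leq j\leq s$, let $\psi_j\in\mathcal H$ send $t^j$ to $\theta_j\otimes t^{j+1}$ and the other powers of $t$ to zero.

Let $B_3$ be the even exterior algebra over $\mathcal O$ on symbols $\eta_{a,\kappa}$, where $1\leq a\leq D$ and $\kappa\in\mathcal J$. Put $\epsilon_\kappa=\eta_{1,\kappa}\cdots\eta_{D,\kappa}$. Let $\omega:\mathcal H^*=\oT^{\otimes(r+2)}\to\mathcal O$ be the coefficient of $e_0\otimes\dots\otimes e_0$. Define linear maps on the $\oR_a$ as follows. If $b$ is none of the $b_\kappa$, send $\alpha\otimes e_b$ to zero. For $\kappa=(i,j)$, set
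\begin{equation*}
\alpha\otimes e_{b_\kappa}\mapsto
\begin{cases}
\alpha(\psi_j)\,\eta_{1,\kappa}&\text{if }a=1,\\
\omega(\alpha)\,\eta_{a,\kappa}&\text{if }a\geq2.
\end{cases}
\end{equation*}
These maps induce a ring homomorphism $\sigma:B_2\to B_3$.

We compute $\sigma\delta_\kappa(\alpha)$. By \eqref{average}, the only term arising from $e_{Db_\kappa}$ which survives is $e_{b_\kappa}\otimes\dots\otimes e_{b_\kappa}$. Applying $\mathrm{id}\otimes\omega^{\otimes(D-1)}$ to the image of $\alpha$ in $(\mathcal H^*)^{\otimes D}$ returns $\alpha$. Hence
\begin{equation*}
\sigma\delta_\kappa(\alpha)=\alpha(\psi_j)\,\epsilon_\kappa\qquad(\kappa=(i,j)).
\end{equation*}
Write $\sigma$ also for the induced map $Y\to Y'=B_3\otimes B_1\otimes\oT$. We have shown that $\sigma X_i=X'_i\sigma$, where
\begin{equation*}
X'_0=\epsilon_{(0,0)}\otimes\widetilde\psi_0,\qquad X'_i=\sum_{j=1}^s\epsilon_{(i,j)}\otimes\widetilde\psi_j\quad(1\leq i\leq d).
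\end{equation*}

\medskip
\emph{Step 3. A map to $E$.}
For $0\leq j\leq s$ and $1\leq i_1,\dots,i_j\leq d$, call $\epsilon_{(0,0)}\epsilon_{(i_1,1)}\cdots\epsilon_{(i_j,j)}$ a \emph{$j$-path}. Choose a monomial basis of $B_3$ which contains all paths. Define an $\mathcal O$-linear map $\rho:Y'\to E$ by
\begin{equation*}
\rho\big(\epsilon_{(0,0)}\epsilon_{(i_1,1)}\cdots\epsilon_{(i_j,j)}\otimes v\otimes t^{j+1}\big)=\tau(v\,\theta_{j+1}\cdots\theta_s)\,\xi_{i_j}\cdots\xi_{i_1}\qquad(v\in B_1),
\end{equation*}
and by $\rho(f\otimes v\otimes t^l)=0$ whenever the basis monomial $f$ is not an $(l-1)$-path.

We claim that $\rho X'_i=\xi_i\rho$ for $1\leq i\leq d$. Let $y=f\otimes v\otimes t^l$. If $1\leq l\leq s$, then
\begin{equation*}
X'_iy=f\epsilon_{(i,l)}\otimes v\theta_l\otimes t^{l+1}.
\end{equation*}
Up to sign, $f\epsilon_{(i,l)}$ is an $l$-path exactly when $f$ is an $(l-1)$-path. In that case the defining formula gives $\rho X'_iy=\xi_i\rho(y)$, and otherwise both sides are zero. For all other $l$ we have $X'_iy=0$. Then $\rho(y)=0$ unless $l=s+1$, in which case $\xi_i\rho(y)=0$ by the choice of $s$. This proves the claim. Note also that
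\begin{equation}
\label{one}
\rho\sigma X_0(1)=\rho(\epsilon_{(0,0)}\otimes\theta_0\otimes t)=\tau(\theta_0\cdots\theta_s)=1.
\end{equation}

\medskip
\emph{Step 4. The module $M_E$.}
The free associative $\mathcal O$-algebra on $d$ generators acts on $Y$ through $X_1,\dots,X_d$. It also maps onto $E$, the $i$th generator going to $\xi_i$. Let $I$ be the kernel of this surjection, set $M_E=Y/IY$, and let $\pi:F\to M_E$ be the quotient map. Since the $X_i$ commute with $S'$ and $\Gamma$, the action of $E$ makes $M_E$ a $(Q,S')$-module. Properties (ii), (iii) and (iv) hold by construction. By Steps 2 and 3, $\rho\sigma$ induces an $E$-linear map $M_E\to E$. It sends $\pi(\lambda_0)$ to $1$ by \eqref{one}, which proves (i).
\end{proof}

\subsection{Countably based modules}
We now treat a sequence of finite rings simultaneously. The resulting infinite list of relations is then compressed into one, using the factor $S(V_3)$.

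\begin{proof}[Proof of Theorem \ref{modules}]
A countably based $Q$-module embeds in a countable product of finite modules. Each of those embeds in a free module of finite rank over some ring $(\mathbb Z/p^\nu)[Q/Q']$, with $Q'$ open and normal. It is therefore enough to embed $\prod_{n\geq1}E_n$, where $E_n=\Lambda(Q)/I_n$ is any sequence of finite quotient rings.

Put $m_0=0$, and apply Proposition \ref{finite} successively to $E=E_n$ and $m'=m_{n-1}$. We obtain integers $m_1<m_2<\cdots$, maps $\pi_n:F\to M_n$, and elements $\lambda_{i,n}\in F$. Parts (iii) and (iv) of the proposition give
\begin{equation}
\label{orthogonal}
\pi_{n'}(\lambda_{i,n})=0\qquad(n'\neq n).
\end{equation}
Moreover $\lambda_{i,n}\to0$ as $n\to\infty$, since $\lambda_{i,n}\in F_{\geq m_{n-1}}$. So $\lambda_i=\sum_n\lambda_{i,n}$ converges, and
\begin{equation*}
(x_i-1)\pi_n(1)=\pi_n(\lambda_i)\qquad(1\leq i\leq d,\ n\geq1).
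\end{equation*}

Let $M'$ be the quotient of $\Lambda(Q)\hot F$ by the $(Q,S')$-submodule generated by the $d$ elements
\begin{equation}
\label{drel}
(x_i-1)\otimes1-1\otimes\lambda_i.
\end{equation}
Each $\pi_n$ extends to a morphism of $(Q,S')$-modules $\pi_n:M'\to M_n$. Let $\mu_n\in M'$ be the image of $1\otimes\lambda_{0,n}$.

As $Q$ is finitely generated, the open ideal $I_n$ is finitely generated as a left ideal. Choose a finite generating set for each $n$, and list the elements $a\mu_n$, with $n\geq1$ and $a$ a chosen generator of $I_n$, in one sequence $v_1,v_2,\dots$ in $M'$. By \eqref{orthogonal} and Proposition \ref{finite}.(i), every $\pi_n$ kills every $v_k$.

Let $y_1,z_1,y_2,z_2,\dots\in S(V_3)$ be monomials of degree one, no two of which share a basis vector. The series
\begin{equation*}
v=\sum_{k\geq1}y_1\cdots y_{k-1}z_k\otimes v_k
\end{equation*}
converges in the $(Q,S)$-module $S(V_3)\hot M'$. Define $M$ to be the quotient of this module by the $(Q,S)$-submodule generated by $v$.

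We check that $M$ is good. It is the quotient of $\Lambda(Q)\hot S\hot T$ by the $(Q\times\Sigma)$-submodule generated by the elements \eqref{drel} and a lift of $v$. So it is finitely presented by Proposition \ref{Sfp}. The image $M^0$ of $1\otimes S\hot T$ in $M$ is the $\Sigma$-submodule generated by $1$. By \eqref{drel}, it contains each $x_i\cdot1$. As $Q$ commutes with $\Sigma$, it follows that $M^0$ is stable under the $x_i$, and hence under $Q$. Thus $M^0=M$.

It remains to embed $\prod E_n$. Put $\Theta_k=y_1z_1\cdots y_kz_k$. Since $y_j^2=z_j^2=0$, we have
\begin{equation*}
z_1\cdots z_{k-1}y_k\cdot v=\Theta_k\otimes v_k.
\end{equation*}
So $\Theta_l\otimes v_k=0$ in $M$ for all $l\geq k$. For each $n$ we can therefore choose $k(n)$ such that $I_n$ kills the element $w_n=\Theta_{k(n)}\otimes\mu_n$ of $M$. As $w_n\to0$, we obtain a homomorphism of $Q$-modules
\begin{equation*}
\iota:\prod_nE_n\to M,\qquad(a_n)\mapsto\sum_na_nw_n.
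\end{equation*}
The map $\mathrm{id}\hot\pi_n$ kills $v$, so it induces a map $M\to S(V_3)\hot M_n$. By \eqref{orthogonal}, this sends $\iota((a_j)_j)$ to $\Theta_{k(n)}\otimes a_n\pi_n(\lambda_{0,n})$. Up to sign, $\Theta_{k(n)}$ belongs to a topological basis of $S(V_3)$. By Proposition \ref{finite}.(i), this tensor is therefore zero only if $a_n=0$. Hence $\iota$ is injective.
\end{proof}

Proposition \ref{intromodule} follows. Indeed, $\Sigma$ is finitely presented by Corollary \ref{abelian}, and a good module is cyclic over $\Sigma$ by Proposition \ref{Sfp}. For odd $p$, its tensor square was shown to be finitely generated over $\Sigma$ at the start of the proof of Theorem \ref{groups}, by an argument which does not involve $Q$.

\subsection{Soluble groups}
To pass from modules to extensions, we use the theorem of Krasner--Kaloujnine \cite{KK}. It states that a finite group with normal subgroup $A$ and quotient $B$ embeds in the wreath product $\Map(B,A)\rtimes B$, compatibly with the projections to $B$. Profinite versions of such embeddings are studied in \cite{Rem80}; we need only the following.

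\begin{lemma}
\label{split}
Let $H$ be countably based, and let $\varphi:H\to Q$ be a homomorphism with abelian kernel $A$. Then $H$ embeds in $\widetilde A\rtimes Q$ for some countably based $Q$-module $\widetilde A$.
\end{lemma}
\begin{proof}
Choose open normal subgroups $H_n$ of $H$, $n\geq1$, with trivial intersection. Choose open normal subgroups $Q_n$ of $Q$ with $\varphi(H)\cap Q_n\subseteq\varphi(H_n)$. After replacing $H_n$ by $H_n\cap\varphi^{-1}(Q_n)$, we have a homomorphism $H/H_n\to Q/Q_n$ with abelian kernel $A_n=AH_n/H_n$.

Let $\widetilde A_n=\Map(Q/Q_n,A_n)$. Applying the Krasner--Kaloujnine theorem and extending functions by zero, we embed $H/H_n$ in $\widetilde A_n\rtimes Q/Q_n$ over $Q/Q_n$. The first component of this embedding gives a cocycle $f_n:H\to\widetilde A_n$ whose restriction to $A$ has kernel $A\cap H_n$. So $h\mapsto((f_n(h))_n,\varphi(h))$ is an embedding of $H$ in $(\prod_n\widetilde A_n)\rtimes Q$.
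\end{proof}

\begin{proof}[Proof of Theorem \ref{relative}]
Suppose first that $A$ is abelian. By Lemma \ref{split} and Theorem \ref{modules}, $H$ embeds in $M\rtimes Q$ for a good $(Q,S)$-module $M$. By Theorem \ref{groups}, it then embeds in a finitely presented group $G=\widetilde N\rtimes(Q\times\Sigma)$, where $\widetilde N$ has derived length at most $c$. Since $\Sigma$ is metabelian, (i) and (ii) hold with $\ell=1$.

In general, let $A'$ be the last non-trivial term of the derived series of $A$. By induction, the theorem provides a finitely presented group containing $H/A'$. Apply the abelian case to $A'$, with this group in place of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The two conditions are clearly necessary, and their sufficiency follows from (i).

For (i), let $H_\ell$ be the product of countably many copies of every finite $p$-group of derived length at most $\ell$. This group is countably based. Any countably based group of derived length at most $\ell$ embeds in a countable product of its finite quotients, and hence in $H_\ell$. Now apply Theorem \ref{relative} with $H=A=H_\ell$, $Q=1$ and $\ell_0=2$.

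For (ii), let $H$ be finitely generated of derived length $\ell\geq2$. By Remeslennikov's theorem \cite{Rem80} (see also \cite{KP}), the finitely generated metabelian pro-$p$ group $H/H''$ embeds in a finitely presented metabelian pro-$p$ group $Q$. Apply Theorem \ref{relative} with $A=H''$ and $\ell_0=2$.
\end{proof}

We finish with the lower bound announced in the introduction.

\begin{proposition}
\label{sharp}
Let $\ell\geq1$, and let $G$ be a finitely generated soluble pro-$p$ group containing every finite $p$-group of derived length at most $\ell$. Then $G$ has derived length at least $\ell+2$.
\end{proposition}
\begin{proof}
Both $G/G'$ and $G'/G''$ are finitely generated modules over the Noetherian ring $\Lambda(G/G')$, so their $p$-torsion is bounded. Hence there is a power $q$ of $p$ such that $g^q\in G''$ for every $g\in G$ of finite order.

Let $n=2^{\ell-1}$, and choose $\nu$ with $p^\nu>q^n$. The group of upper unitriangular matrices of size $n+1$ over $\mathbb Z/p^\nu$ has derived length $\ell$, so we may regard it as a subgroup of $G$. Then $G''$ contains the elementary matrices $1+qE_{i,i+1}$, for $1\leq i\leq n$. Taking commutators $\ell-1$ times shows that $G^{(\ell+1)}$ contains $1+q^nE_{1,n+1}\neq1$.
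\end{proof}

\end{document}
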